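\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim1}{Claim I}
\newtheorem*{claim2}{Claim II}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\RES}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The $z$-measures and interpolation]
{The correlation kernel of the $z$-measures as an averaged
interpolation matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin, Olshanski and Strahov expressed the correlation functions of
the $z$-measures on partitions as minors of a kernel made from the
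residues of a single two-point average. We give a short proof of their
theorem. Before averaging, the kernel is triangular and solves a
rational interpolation problem. The Cauchy--Binet formula then shows
that averaging commutes with its minors.

The same argument proves that the $z$-measures are Giambelli
compatible.
\end{abstract}
\maketitle

\section*{Introduction}

The $z$-measures are distributions on partitions that come from
harmonic analysis on the infinite symmetric group. In \cite{BOS},
Borodin, Olshanski and Strahov attached to each partition an analog of
the characteristic polynomial. They showed that the average of a ratio
of two such functions determines all the correlation functions.

What does their formula say about a single partition, with no averaging
at all? The purpose of this note is to answer that question and to turn
the answer into a proof of the formula. The proof uses partial
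fractions, determinants of finite matrices, and one crude estimate.

We first state the theorem, then outline the argument and compare it
with earlier ones.

\subsection*{a) The theorem}
Let $\Z'=\Z+\frac12$, and let $\Z'_+$, $\Z'_-$ be its positive and
negative halves. For a partition $\la$ with Frobenius coordinates
$(p_1,\dots,p_d\mid q_1,\dots,q_d)$ put
$$
a_i=p_i+\tfrac12\in\Z'_+,\qquad b_i=-q_i-\tfrac12\in\Z'_-.
$$
Write $A=\{a_1,\dots,a_d\}$, $B=\{b_1,\dots,b_d\}$ and
$X(\la)=A\cup B$. The $z$-measure gives $\la$ the weight
\begin{multline}\label{zmeasure}
(1-\xi)^{zz'}\xi^{|\la|}
\prod_{i=1}^d\frac{(z)_{p_i+1}(z')_{p_i+1}(1-z)_{q_i}(1-z')_{q_i}}
{(p_i!)^2(q_i!)^2}\\
\times{\det}^2\left[\frac1{p_i+q_j+1}\right],
\end{multline}
where $(t)_k=t(t+1)\cdots(t+k-1)$. The parameters are chosen so that
this is a probability measure, for example $z'=\bar z$ and $0<\xi<1$.
Averages over $\la$ are denoted by $\langle\,\cdot\,\rangle$. The
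analogs of the characteristic polynomial and its inverse are the
following functions, which depend on $\la$:
$$
H(u)=\prod_{i=1}^d\frac{u-b_i}{u-a_i},\qquad E(-v)=\frac1{H(v)}.
$$

\begin{thm*}[{\cite[Introduction and Theorem 4.9]{BOS}}]
Let $x_1,\dots,x_m$ be distinct points of $\Z'$. Under a $z$-measure,
the probability that $X(\la)$ contains all of them equals
$\det[K(x_i,x_j)]_{i,j=1}^m$, where, for $x\ne y$,
\begin{equation}\label{kernel}
K(x,y)=\frac1{x-y}\times\begin{cases}
\RES\limits_{u=y}\,\langle H(u)E(-x)\rangle, & x>0,\ y>0,\\[4pt]
-\RES\limits_{v=x}\,\RES\limits_{u=y}\,\langle H(u)E(-v)\rangle,
 & x<0,\ y>0,\\[4pt]
\langle H(y)E(-x)\rangle, & x>0,\ y<0,\\[4pt]
-\RES\limits_{v=x}\,\langle H(y)E(-v)\rangle, & x<0,\ y<0.
\end{cases}
\end{equation}
The diagonal values are given by L'Hospital's rule, with $x\to y$ in
the first line and $y\to x$ in the last.
\end{thm*}

We prove this for a larger class of measures, described in \S1. It
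contains the $z$-measures with complex parameters and all the
degenerations listed in \cite{BOS}.

\subsection*{b) The proof}
Let $K_\la$ be the kernel obtained by erasing the angle brackets in
\eqref{kernel}, so that $K=\langle K_\la\rangle$. The theorem is the
combination of two statements.

\begin{claim1}
The determinant $\det[K_\la(x_i,x_j)]$ equals $1$ if $X(\la)$ contains
$x_1,\dots,x_m$, and $0$ otherwise.
\end{claim1}

\begin{claim2}
$\bigl\langle\det[K_\la(x_i,x_j)]\bigr\rangle
=\det\bigl[\langle K_\la(x_i,x_j)\rangle\bigr]$.
\end{claim2}

Claim I holds because the matrix is triangular (\S2.1). For Claim II we
show that $K_\la$ is, up to signs and a constant diagonal term, an
interpolation matrix (\S2.2). The determinant of the interpolation
problem is a factor of the weight of $\la$. The denominators therefore
cancel, and the average becomes a Cauchy--Binet sum (\S3).

Giambelli compatibility, which is the starting point in \cite{BOS}, is
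not needed. We obtain it in \S4 as a second application of \S3.

\subsection*{c) Earlier work}
The proof in \cite{BOS} averages the Frobenius--Schur functions by means
of a harmonicity relation on the Young graph. It evaluates
$\langle H(u)E(-v)\rangle$ in hypergeometric functions in order to
continue it analytically. It then passes from formal to analytic
identities, and recovers the correlation functions from Cauchy
transforms of controlling measures. None of these steps occurs here.
In particular, the hypergeometric evaluation
\cite[Proposition 4.5]{BOS} is a separate statement, which we neither
use nor reprove.

The shortest other route we know goes through $L$-ensembles. Borodin and
Olshanski \cite[Propositions 2.1 and 3.1]{BO} showed that the process is
determinantal with kernel $L(1+L)^{-1}$, for an explicit trace class
operator $L$. Borodin and Strahov \cite[\S2.4]{BS} related averages of
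products like $H(u)E(-v)$ to minors of such resolvents on finite sets.
They also proved an analog of \eqref{kernel} for orthogonal polynomial
ensembles \cite[\S2.8]{BS}. Along that route, the determinantal property
and the identification of the kernel are separate computations, and the
second rests on the product formula for Cauchy determinants. Here one
identity gives both, and no $L$-ensemble theory or determinant
evaluation is required. The derivations in \cite{Ok1}, \cite{Ok2} use
the infinite wedge space and give the kernel in other forms.

The averaging principle behind Claim II is known. That a random
interpolation operator averages to an orthogonal projection goes back to
Kirchhoff; see also Ermakov and Zolotukhin \cite{EZ} and Lyons
\cite[Proposition 6.8]{Ly}. Kassel and L\'evy \cite{KL1}, \cite{KL2}
extended this to all minors, and \cite{KL2} covers polynomial
interpolation at the points of an orthogonal polynomial ensemble.
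Proposition \ref{mean} is a non-symmetric form of their theorem, and we
prove it in full. What appears to be new is the observation in \S2 that
the residues in \eqref{kernel} form such an operator.

\section{Preliminaries on the measures}

\subsection{A class of measures}
Let $c(a,b)$ be a complex function on $\Z'_+\times\Z'_-$ such that
\begin{equation}\label{decay}
|c(a,b)|\le C\,\theta^{\,a-b}
\qquad\text{for some $C\ge1$ and $0<\theta<1$.}
\end{equation}
Put
\begin{equation}\label{weight}
W(\la)=\det\bigl[c(a_i,b_j)\bigr]_{i,j=1}^d\;
\det\left[\frac1{a_i-b_j}\right]_{i,j=1}^d,\qquad W(\varnothing)=1.
\end{equation}
The sum $Z=\sum_\la W(\la)$ converges absolutely by Lemma \ref{conv}.
We assume that $Z\ne0$ and set
$\langle f\rangle=Z^{-1}\sum_\la W(\la)f(\la)$.

The $z$-measure \eqref{zmeasure} corresponds to
$$
c\bigl(p+\tfrac12,-q-\tfrac12\bigr)=
\frac{\xi^{p+q+1}(z)_{p+1}(z')_{p+1}(1-z)_q(1-z')_q}
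{(p!)^2(q!)^2(p+q+1)}.
$$
Since $(t)_k/k!$ grows at most polynomially in $k$, condition
\eqref{decay} holds for all complex $z,z'$ and $|\xi|<1$. It holds for
every $\xi$ when $z,z'$ are integers of opposite signs, because $c$ then
has finite support. It also holds in the limits $z'\to\infty$,
$\xi z'\to\eta$ and $z,z'\to\infty$, $\xi zz'\to\eta$, where $c$ decays
faster than any exponential. The last limit is the poissonized
Plancherel measure.

\subsection{Convergence}
All the analysis we need is contained in the next lemma.

\begin{lem}\label{conv}
The series $\sum_\la W(\la)|\la|^k$ converges absolutely for each $k\ge0$.
The series $\langle\prod_{i=1}^mH(u_i)E(-v_i)\rangle$ converges
absolutely and locally uniformly for $u_i\notin\Z'_+$,
$v_i\notin\Z'_-$. The function $\langle H(u)E(-v)\rangle$ is meromorphic
on $\C^2$. Its residues and their derivatives may be computed term by
term, and the resulting series converge absolutely.
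\end{lem}

\begin{proof}
Let $n=|\la|\ge2$. Then $d\le\sqrt n$ and $\sum_i(a_i-b_i)=n$. Expanding
both determinants in \eqref{weight} gives
$|W(\la)|\le(d!)^2C^d\theta^n$. At most $n^{2d}$ partitions of $n$ have
$d$ diagonal boxes. On a compact subset of the stated domain, each of
the $2d$ fractions that make up $H(u)E(-v)$ is $O(n)$. So, in each of
the series, the absolute values of the terms with $|\la|=n$ add up to at
most $\theta^n e^{O(\sqrt n\log n)}$.

The poles of $H(u)E(-v)$ are simple. Hence the same bound holds near
$u=y\in\Z'_+$ after multiplication by $u-y$, and near $v=x\in\Z'_-$
after multiplication by $v-x$. The remaining assertions follow from
Cauchy's integral formula.
\end{proof}

\subsection{Truncation}
For $N\ge1$ let $\Om=\Z'\cap(-N,N)$ and $\Om_-=\Om\cap\Z'_-$. Let
$\Y(N)$ be the finite set of partitions with $X(\la)\subset\Om$. Put
$$
Z_N=\sum_{\la\in\Y(N)}W(\la),\qquad
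\langle f\rangle_N=\frac1{Z_N}\sum_{\la\in\Y(N)}W(\la)f(\la).
$$
Since $Z_N\to Z$, we have $Z_N\ne0$ for large $N$, and only such $N$
will be used. Moreover $\langle f\rangle_N\to\langle f\rangle$ whenever
the series $\langle f\rangle$ converges absolutely.

\section{The kernel of a single partition}

\subsection{Triangularity}
Fix $\la$, and let $S=A\cup(\Z'_-\setminus B)$ be its Maya diagram. For
$x,y\in\Z'$ and a rational function $f$ without poles in $\Z'_+$, define
$$
f[x]=\begin{cases}f(x),&x>0,\\ \RES\limits_{v=x}f(v),&x<0,\end{cases}
\qquad
h(y)=\begin{cases}\RES\limits_{u=y}H(u),&y>0,\\ H(y),&y<0,\end{cases}
$$
and put $e(x)=(1/H)[x]$. The poles of $H$ are the points of $A$ and its
zeros are the points of $B$, all of them simple. Therefore
\begin{equation}\label{support}
e(x)=0\quad\text{for $x\in S$},\qquad
h(y)=0\quad\text{for $y\notin S$}.
\end{equation}
Define a matrix $P_\la$ on $\Z'$ by
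$$
P_\la(x,y)=\frac{e(x)h(y)}{x-y}\quad(x\ne y),\qquad
P_\la(x,x)=\one_{x\in S}.
$$

\begin{lem}\label{triang}
We have
\begin{equation}\label{KP}
K_\la(x,y)=\delta_{xy}\one_{x<0}+\sgn(x)P_\la(x,y),
\end{equation}
and Claim {\rm I} holds.
\end{lem}

\begin{proof}
For $x\ne y$, formula \eqref{KP} restates the four lines of
\eqref{kernel}. The diagonal values are
$$
\lim_{x\to y}\frac{h(y)}{(x-y)H(x)}=\one_{y\in A}\quad(y>0),\qquad
\lim_{y\to x}\frac{e(x)H(y)}{y-x}=\one_{x\in B}\quad(x<0).
$$
Thus $K_\la(x,x)=\one_{x\in X(\la)}$, in agreement with \eqref{KP}.

By \eqref{support}, an off-diagonal entry $K_\la(x,y)$ vanishes unless
$x\notin S$ and $y\in S$. List first those $x_i$ that lie outside $S$.
Then $[K_\la(x_i,x_j)]$ is upper triangular, and its determinant is
$\prod_i\one_{x_i\in X(\la)}$.
\end{proof}

\subsection{Interpolation}
Now let $\la\in\Y(N)$. From here on we restrict $P_\la$ to
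$\Om\times\Om$ and write $S$ for $A\cup(\Om_-\setminus B)$. The only
constraint on $A$ and $B$ is $|A|=|B|$, so $\la\mapsto S$ is a bijection
from $\Y(N)$ onto the $N$-element subsets of $\Om$. If $G$ is a matrix
with rows indexed by $\Om$, then $G_S$ denotes the submatrix formed by
the rows in $S$.

Introduce two matrices of format $\Om\times\Om_-$, independent of $\la$:
$$
U(x,b)=\begin{cases}c(x,b),&x>0,\\ \delta_{xb},&x<0,\end{cases}
\qquad
V(x,b)=\begin{cases}1/(x-b),&x>0,\\ \delta_{xb},&x<0.\end{cases}
$$
Expanding $\det U_S$ and $\det V_S$ along their unit rows leaves the
rows $A$ and the columns $B$, with the same sign in both cases. Hence
\begin{equation}\label{UV}
W(\la)=\det U_S\,\det V_S.
\end{equation}

\begin{lem}\label{interp}
The matrix $V_S$ is invertible, and $P_\la G=VV_S^{-1}G_S$ for every
matrix $G$ with rows indexed by $\Om$.
\end{lem}

\begin{proof}
Let $b\in\Om_-$ and $f(v)=1/(v-b)$, so that $f[x]=V(x,b)$. The rational
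function $fH$ vanishes at infinity. Its poles are simple and lie in $S$,
and its residue at $y\in S$ is $h(y)f[y]$. Expanding $fH$ in partial
fractions and dividing by $H$, we get the interpolation formula
$$
f(v)=\sum_{y\in S}\frac{h(y)}{H(v)(v-y)}\,f[y].
$$
For $x\in\Om\setminus S$, apply the operation $[x]$ to both sides. This
gives
$$
V(x,b)=\sum_{y\in S}P_\la(x,y)V(y,b).
$$
For $x\in S$ the same equality is trivial, since row $x$ of $P_\la$ is a
unit row by \eqref{support}.

Thus $V=P'V_S$, where $P'$ consists of the columns of $P_\la$ indexed by
$S$. As $V$ contains an identity block, it has rank $N$. So $V_S$ is
invertible and $P'=VV_S^{-1}$. The other columns of $P_\la$ are zero by
\eqref{support}.
\end{proof}

\section{The correlation functions}

\subsection{Averaging commutes with minors}

\begin{prop}\label{mean}
Let $\Ga$, $F$, $G$ be matrices of formats $m\times m$, $m\times\Om$,
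$\Om\times m$ that do not depend on $\la$. Then
$$
\bigl\langle\det(\Ga+FP_\la G)\bigr\rangle_N
=\det\,\bigl\langle\Ga+FP_\la G\bigr\rangle_N.
$$
\end{prop}

\begin{proof}
By \eqref{UV} and the Cauchy--Binet formula, $\det(U^tV)=Z_N\ne0$. Put
$Q=V(U^tV)^{-1}U^t$. We use \eqref{UV}, Lemma \ref{interp} and a Schur
complement; then Cauchy--Binet; then a Schur complement again:
\begin{align*}
\sum_{\la\in\Y(N)}W(\la)\det(\Ga+FP_\la G)
&=\sum_{|S|=N}\det U_S\,
\det\begin{pmatrix}\Ga&-FV\\ G_S&V_S\end{pmatrix}\\
&=\det\left[\begin{pmatrix}I_m&0\\0&U^t\end{pmatrix}
\begin{pmatrix}\Ga&-FV\\ G&V\end{pmatrix}\right]\\
&=Z_N\det(\Ga+FQG).
\end{align*}
In the middle step, a maximal minor of the left factor vanishes unless
it contains the first $m$ columns, and then it is one of the
$\det U_S$.

Taking $m=1$, $\Ga=0$ and unit vectors for $F$ and $G$, we find that
$Q=\langle P_\la\rangle_N$. The general case is then the assertion.
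\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{main}
For every measure of \S{\rm1.1} and all distinct
$x_1,\dots,x_m\in\Z'$,
$$
\bigl\langle\one_{\{x_1,\dots,x_m\}\subset X(\la)}\bigr\rangle
=\det[K(x_i,x_j)]_{i,j=1}^m,
$$
where $K$ is the kernel \eqref{kernel}.
\end{thm}

\begin{proof}
Lemma \ref{conv} shows that $K(x,y)=\langle K_\la(x,y)\rangle$, with
absolute convergence. This includes the diagonal. There the numerator of
every $K_\la$ vanishes, and L'Hospital's rule takes a derivative, which
may be done term by term.

Choose $N$ so large that all the $x_i$ lie in $\Om$. By \eqref{KP},
$[K_\la(x_i,x_j)]=\Ga+FP_\la G$ with
$$
\Ga(i,j)=\delta_{ij}\one_{x_i<0},\qquad
F(i,x)=\sgn(x_i)\,\delta_{x_i,x},\qquad G(y,j)=\delta_{y,x_j}.
$$
Lemma \ref{triang} and Proposition \ref{mean} now give
$$
\bigl\langle\one_{\{x_1,\dots,x_m\}\subset X(\la)}\bigr\rangle_N
=\bigl\langle\det[K_\la(x_i,x_j)]\bigr\rangle_N
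=\det\bigl[\langle K_\la(x_i,x_j)\rangle_N\bigr].
$$
Letting $N\to\infty$ proves Claim II and the theorem.
\end{proof}

\section{Giambelli compatibility}

Other choices of $\Ga$, $F$, $G$ give the remaining determinantal
identities of \cite{BOS} for the $z$-measures. As in that paper, a
symmetric function is evaluated at $\la$ by sending the $k$th power sum
to $\sum_i(a_i^k-b_i^k)$. The generating series of the complete and
elementary symmetric functions then become $H$ and $E$.

We use two classical formulas for the Schur functions
\cite[Examples I.3.9 and I.3.14]{Ma}. For
$\mu=(k_1,\dots,k_m\mid l_1,\dots,l_m)$,
\begin{equation}\label{classical}
s_\mu=\det\bigl[s_{(k_i\mid l_j)}\bigr],\qquad
\frac{H(u)E(-v)-1}{v-u}=
\sum_{k,l\ge0}\frac{(-1)^ls_{(k\mid l)}}{u^{k+1}v^{l+1}}.
\end{equation}

\begin{thm}\label{giambelli}
Every measure of \S{\rm1.1} is Giambelli compatible, that is,
$\langle s_\mu\rangle=\det[\langle s_{(k_i\mid l_j)}\rangle]$ for all
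$\mu$. Moreover, if $u_j\notin\Z'_+$, $v_i\notin\Z'_-$ and $u_j\ne v_i$
for $i,j=1,\dots,m$, then
$$
\det\left[\frac1{v_i-u_j}\right]
\left\langle\prod_{i=1}^mH(u_i)E(-v_i)\right\rangle
=\det\left[\frac{\langle H(u_j)E(-v_i)\rangle}{v_i-u_j}\right].
$$
\end{thm}

\begin{proof}
Multiplying $(H(u)E(-v)-1)/(v-u)$ by $\prod_i(u-a_i)(v-b_i)$ gives a
polynomial of degree less than $d$ in each variable. So we may expand in
partial fractions in both variables, with the double residues as
coefficients:
\begin{equation}\label{partial}
\frac{H(u)E(-v)}{v-u}=\frac1{v-u}+
\sum_{b<0<a}\frac{P_\la(b,a)}{(v-b)(u-a)}.
\end{equation}
By \eqref{support}, only $b\in B$ and $a\in A$ contribute to the sum.
Comparison with \eqref{classical} yields
\begin{equation}\label{hooks}
s_{(k\mid l)}(\la)=\sum_{b<0<a}(-b)^l\,P_\la(b,a)\,a^k.
\end{equation}

By \eqref{partial} and \eqref{hooks}, for $\la\in\Y(N)$ each of the
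matrices
$$
\bigl[s_{(k_j\mid l_i)}(\la)\bigr]_{i,j=1}^m,\qquad
\left[\frac{H(u_j)E(-v_i)}{v_i-u_j}\right]_{i,j=1}^m
$$
has the form $\Ga+FP_\la G$ with $\Ga,F,G$ independent of $\la$. Their
determinants are $s_\mu(\la)$ and
$\det[1/(v_i-u_j)]\prod_iH(u_i)E(-v_i)$, respectively. Apply Proposition
\ref{mean} and let $N\to\infty$. Lemma \ref{conv} justifies the limit in
both cases, since the $k$th power sum is at most $|\la|^k$ in absolute
value.
\end{proof}

\begin{rem}
Only one of the two determinants in \eqref{weight} had to be of Cauchy
type. The measures $M_{\pi,\xi}$ of \cite[Remark 4.12]{BOS} have the
form \eqref{weight} with
$$
c\bigl(p+\tfrac12,-q-\tfrac12\bigr)=
\frac{(-\xi)^{p+q+1}\,\pi(Fs_{(p\mid q)})}{p!\,q!},
$$
in the notation of that paper. Theorems \ref{main} and \ref{giambelli}
therefore apply to them whenever this function satisfies \eqref{decay}.
\end{rem}

\end{document}
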